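\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ma}{\mathcal}
\newcommand{\s}{\subseteq}

\begin{document}
\title{The rate of parent-identifying codes over small alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parent-identifying codes allow a distributor to name, without any possibility of error, one member of every coalition of at most $t$ traitors. It has been known since 2001 that $q$-ary codes of this kind can have positive rate exactly when $q>t$. The size of the best rate has remained open: for $q=t+1$ it was only known to lie between $t^{-(1+o(1))t}$ and $e^{-(1+o(1))t}$. In this paper we determine it, for all $q>t$ simultaneously, up to a factor polynomial in $t$.

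Firstly, we prove that the rate equals $\exp\big(-(t+1)E(\frac{q}{t+1})+O(\ln t)\big)$ for an explicit function $E$. In particular, it is $e^{-t+O(\ln t)}$ over the smallest alphabet, and its exponent has a phase transition at $q\approx1.14t$. Secondly, we show that the rate is within a polynomial factor of the smaller of the rates of perfect hash codes and secure frameproof codes. This is an asymptotic version, for every $t$, of the characterization given by Hollmann et al. for $t=2$. Thirdly, we show that no parent-identifying code improves the number of keys in the open one-level scheme of Chor, Fiat and Naor by more than a factor $O(\ln t)$.
\end{abstract}

\section{Introduction}

Traitor tracing goes back to Chor, Fiat and Naor \cite{CFN}, who proposed to distribute keys among the subscribers of a broadcast so that every pirate decoder gives away one of its makers. The combinatorial object behind their basic error-free scheme is a parent-identifying code. These codes were defined by Hollmann, van Lint, Linnartz and Tolhuizen \cite{HLLT} for two traitors, and by Staddon, Stinson and Wei \cite{SSW} in general. Bounds and constructions can be found in \cite{ACKL,AS,BCEKZ,BK,Bl,SMG}.

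Let $F$ be an alphabet with $q$ symbols. An $(N,n,q)$ code is a set $\ma{C}\s F^N$ of $n$ codewords. A coalition $D\s\ma{C}$ can produce the words of
$$desc(D)=\{x\in F^N:\text{ for each $i$ there is $c\in D$ with }x_i=c_i\},$$
which are called its descendants. We write $[m]=\{1,\ldots,m\}$ and $q^{\underline{t}}=q(q-1)\cdots(q-t+1)$. Three classes of codes will appear below.

\begin{definition}
Let $\ma{C}$ be an $(N,n,q)$ code and let $t$ be a positive integer.
\begin{enumerate}
\item[1)] $\ma{C}$ is a $t$-parent-identifying code ($t$-IPP code) if, whenever $D_1,\ldots,D_m\s\ma{C}$ have size at most $t$ and have a common descendant, they have a common member.
\item[2)] $\ma{C}$ is a $t$-secure frameproof code if no two disjoint subsets of size at most $t$ have a common descendant.
\item[3)] $\ma{C}$ is a $(t+1)$-perfect hash code if any $t+1$ codewords have pairwise different symbols in some coordinate.
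\end{enumerate}
\end{definition}

A $t$-IPP code has both of the other properties \cite{SSW}. To see this, apply the definition to two disjoint coalitions, and to the $t$-subsets of a set of $t+1$ codewords. For $t=2$ the two properties together are equivalent to the first \cite{HLLT}. For larger $t$ there are many more families of coalitions to exclude, and some of them involve about $t^2/4$ codewords.

Let $M_{IPP}(N,q,t)$ be the largest size of a $q$-ary $t$-IPP code of length $N$, and let
$$R_{IPP}(q,t)=\limsup_{N\to\infty}\frac{\log_q M_{IPP}(N,q,t)}{N}.$$
The rates $R_{SFP}(q,t)$ and $R_{PH}(q,t+1)$ of the other two classes are defined in the same way.

Tracing codes have been studied both over large alphabets and over fixed small ones. Shangguan, Ma and Ge \cite{SMG} gave bounds of both kinds and closed with two problems, on binary frameproof codes and on traceability codes. Solutions have recently appeared in \cite{HL,HZ} and \cite{Chen}, respectively. For IPP codes over large alphabets, the rate tends to $1/(\lfloor t^2/4\rfloor+t)$ as $q\to\infty$ \cite{AS,Bl}. Small alphabets are the harder case, as stressed in \cite{SMG}. Barg et al. \cite{BCEKZ} proved that the rate is positive for every $q>t$, but for $q=t+1$ the known lower and upper bounds differ by a factor $t^{(1+o(1))t}$.

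The purpose of this paper is to reduce this gap to a polynomial in $t$ for every alphabet. The main work is in the lower bound. Earlier proofs replace the IPP property by a stronger one that is easier to handle. We work with the property itself, and solve an extremal problem over all families of coalitions. In Section 2 we state the main theorem and reduce it to an inequality for random colorings. Section 3 proves that inequality. Section 4 contains the comparison with perfect hash codes and secure frameproof codes, and the bound on the number of keys. Section 5 lists what remains open.

\section{Parent-identifying codes}

Throughout the paper we put $v=v(t)=\lfloor(t/2+1)^2\rfloor$. The rate is zero for $q\le t$ \cite{SSW}, and the first bound for all remaining alphabets was the following.

\begin{theorem}[\cite{BCEKZ}]\label{barg}
If $q>t\ge2$, then $R_{IPP}(q,t)\ge-\frac{1}{v-1}\log_q\big(1-q^{\underline{t}}(q-t)^{v-t}q^{-v}\big)$.
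\end{theorem}

Alon, Cohen, Krivelevich and Litsyn improved it by choosing the symbols non-uniformly.

\begin{theorem}[\cite{ACKL}]\label{ackl}
If $t\ge2$, then $R_{IPP}(t+1,t)\ge\frac{t!\,(v-t)^{v-t}}{v^v(v-1)\ln(t+1)}=t^{-(1+o(1))t}$.
\end{theorem}

Both results come from $(t,v)$-hashing codes. In such a code, any $t$ out of any $v$ codewords have a coordinate where they differ from each other and from the other $v-t$. To our knowledge, no lower bound of the form $e^{-O(t)}$ was known for any $q=O(t)$. In the other direction we have two bounds.

\begin{theorem}\label{oldupper}
Let $q>t\ge2$.
\begin{enumerate}
\item[1)] (Fredman and Koml\'os \cite{FK}) $R_{PH}(q,t+1)\le q^{\underline{t}}q^{-t}\log_q(q-t+1)$.
\item[2)] (Alon and Stav \cite{AS}, refined in \cite{SMG}) $M_{IPP}(N,q,t)\le(v-1)q^{\lceil N/(v-1)\rceil}$.
\end{enumerate}
\end{theorem}

The second bound also holds trivially for $t=1$, where $v=2$. To state our result, define for real $\lambda\ge1$
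$$E_1(\lambda)=1+(\lambda-1)\ln\Big(1-\frac1\lambda\Big),\qquad
E_2(\lambda)=\max_{\beta>0}\big\{2\ln(e\lambda\beta)-\lambda\ln(2e^\beta-1)\big\},$$
with $E_1(1)=1$, and let $E(\lambda)=\max\{E_1(\lambda),E_2(\lambda)\}$. Note that $E(\lambda)\ge E_1(\lambda)>0$.

\begin{theorem}\label{main}
There are absolute constants $c_1,c_2>0$ with the following property. For all integers $q>t\ge2$, with $k=t+1$ and $\lambda=q/k$,
$$c_1k^{-3}e^{-kE(\lambda)}\le R_{IPP}(q,t)\le c_2k^{2}e^{-kE(\lambda)}.$$
\end{theorem}

The letters $k$ and $\lambda$ keep this meaning from now on. By Lemma \ref{shape} below, $E$ equals $E_1$ up to a point $\lambda_0$ and equals $E_2$ after it. Numerically, $\lambda_0\approx1.14$. Together with that lemma, the theorem gives the following picture as $t\to\infty$.
\begin{enumerate}
\item[1)] $R_{IPP}(t+1,t)=e^{-t+O(\ln t)}$, which exceeds the bound of Theorem \ref{ackl} by a factor $t^{(1+o(1))t}$.
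\item[2)] $R_{IPP}(q,t)=e^{-(1+o(1))t^2/q}$ if $q/t\to\infty$ and $q=o(t^2/\ln t)$.
\item[3)] $R_{IPP}(q,t)\ge t^{-O(1)}$ if and only if $q=\Omega(t^2/\ln t)$.
\end{enumerate}

\subsection{Proof of Theorem \ref{main}}

We begin with the shape of the exponent.

\begin{lemma}\label{shape}
The maximum defining $E_2(\lambda)$ is attained at the unique $\beta>0$ with $\lambda\beta=2-e^{-\beta}$. As $\lambda\to\infty$ we have $E_2(\lambda)=1/\lambda+O(\lambda^{-2})$. Moreover, there is $\lambda_0>1$ such that $E_1>E_2$ on $[1,\lambda_0)$ and $E_1<E_2$ on $(\lambda_0,\infty)$.
\end{lemma}

\begin{proof}
The derivative in $\beta$ has the sign of $2-e^{-\beta}-\lambda\beta$, which decreases strictly from $1$ to $-\infty$. This proves the first statement, and shows that the optimal $\beta$ decreases to $0$ as $\lambda$ grows. With $w=2-e^{-\beta}=\lambda\beta\in(1,2)$ we get
$$E_2(\lambda)=2-w+(2-\lambda)\ln w.$$
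Since $w=1+\beta+O(\beta^2)$ and $\ln w=\beta-\beta^2+O(\beta^3)$, this is $\beta+O(\beta^2)=1/\lambda+O(\lambda^{-2})$. Also $E_2(1)=2-w+\ln w<1=E_1(1)$.

Now put $\tau=1/\lambda=\beta/w$ and $\Delta(\tau)=\tau(E_2-E_1)$. Then $\Delta(0+)=0$ and $\Delta(1)<0$. The derivative $\Delta'(\tau)=2\ln w+\ln(1-\tau)=\ln(w^2-\beta w)$ has the sign of $w-1/w+\ln(2-w)$. This is a strictly concave function of $w$, with value $0$ and derivative $1$ at $w=1$. As $w$ increases with $\tau$, the function $\Delta$ first increases and then decreases. Hence it changes sign exactly once.
\end{proof}

A \emph{$t$-configuration} on a finite set $V$ is a family $\ma{D}=(D_1,\ldots,D_m)$ of subsets of $V$ such that $|D_j|\le t$ for all $j$ and $\bigcap_jD_j=\emptyset$. A coloring $\phi:V\to F$ \emph{separates} $\ma{D}$ if $\bigcap_j\phi(D_j)=\emptyset$. Each coordinate of a code is a coloring of its codewords, and a family of coalitions has a common descendant exactly when no coordinate separates it. So a code is $t$-IPP if and only if each $t$-configuration of codewords is separated by some coordinate.

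Let $p(\ma{D})$ be the probability that a uniformly random coloring separates $\ma{D}$. The next lemma is the standard expurgation argument, as used in \cite{BCEKZ}.

\begin{lemma}\label{random}
If $0<p_0<1$ and $p(\ma{D})\ge p_0$ for every $t$-configuration $\ma{D}$, then $R_{IPP}(q,t)\ge-\frac{1}{v-1}\log_q(1-p_0)$.
\end{lemma}

\begin{proof}
It suffices to separate the minimal configurations, that is, those in which every proper subfamily has a common member. In a minimal configuration there is, for each $j$, an element lying in all sets except $D_j$. These $m$ elements are distinct, so $|\bigcup_jD_j|\le m+m(t-m+1)\le v$.

Choose $2n$ words of $F^N$ independently and uniformly. The expected number of minimal $t$-configurations on the index set $[2n]$ that no coordinate separates is at most $Kn^v(1-p_0)^N$, where $K$ depends only on $t$. This is at most $n$ for $n=\lfloor (K(1-p_0)^N)^{-1/(v-1)}\rfloor$. Fix an outcome with at most $n$ such configurations and delete one index from each. At least $n$ words remain. They are distinct, since two different singletons form a configuration, and they form a $t$-IPP code.
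\end{proof}

For the upper bound we fix some codewords and keep only the coordinates that separate them, in the spirit of \cite{FK}. For a configuration $\ma{A}$, let $\pi(\ma{A})$ be the maximum, over all probability distributions on $F$, of the probability that $\ma{A}$ is separated when the colors are drawn independently from that distribution.

\begin{lemma}\label{shorten}
If $1\le r<t$ and $\ma{A}$ is an $r$-configuration, then $R_{IPP}(q,t)\le\pi(\ma{A})/(v(t-r)-1)$.
\end{lemma}

\begin{proof}
Let $\ma{A}=(A_1,\ldots,A_m)$ have a ground set of size $u$, and let $\ma{C}$ be a $t$-IPP $(N,n,q)$ code with $n>u^2$. Assign independent uniformly random codewords to the $u$ points. The expected number of coordinates separating $\ma{A}$ is at most $\pi(\ma{A})N$, and the codewords are distinct with probability at least $1-u^2/n$. So we can identify the ground set with a set $X\s\ma{C}$ in such a way that the set $S$ of separating coordinates has
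$$|S|\le\frac{\pi(\ma{A})N}{1-u^2/n}.$$

Suppose that some $(t-r)$-configuration $(B_1,\ldots,B_l)$ on $\ma{C}\setminus X$ is separated by no coordinate in $S$. The sets $A_i\cup B_j$, for $i\in[m]$ and $j\in[l]$, form a $t$-configuration. In each coordinate of $S$ the sets $B_j$ share a symbol, and in each other coordinate the sets $A_i$ share a symbol. This contradicts the $t$-IPP property. Hence the words of $\ma{C}\setminus X$ have distinct restrictions to $S$, and these form a $(t-r)$-IPP code. Apply Theorem \ref{oldupper}(2) to this code and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{twoconf}
\begin{enumerate}
\item[1)] If $\ma{A}$ consists of all $r$-subsets of an $(r+1)$-set, where $1\le r<q$, then $\pi(\ma{A})=q^{\underline{r+1}}/q^{r+1}$. Moreover, $q^{\underline{t}}/q^t\le2k^2e^{-kE_1(\lambda)}$.
\item[2)] If $\ma{A}$ consists of two disjoint $(t-1)$-sets, then $\pi(\ma{A})\le36e^2k\,e^{-kE_2(\lambda)}$.
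\end{enumerate}
\end{lemma}

\begin{proof}
1) This configuration is separated exactly by the injective colorings, and the uniform distribution is optimal by Maclaurin's inequality. Since $\int_0^k\ln(1-x/q)\,dx=-kE_1(\lambda)$ and $q\ge k$,
$$\ln\frac{q^{\underline{t}}}{q^t}\le\int_0^{k-2}\ln\Big(1-\frac xq\Big)dx\le-kE_1(\lambda)-\int_{k-2}^k\ln\Big(1-\frac xk\Big)dx=-kE_1(\lambda)+2\ln\frac{ek}{2}.$$

2) Put $r=t-1=k-2$. Under a distribution $(p_c)_{c\in F}$, the probability that the two sets receive no common color is $r!^2$ times the coefficient of $x^ry^r$ in $\prod_c(e^{p_cx}+e^{p_cy}-1)$. This series has nonnegative coefficients. Evaluate it at $x=y=q\beta$, with $\beta$ as in Lemma \ref{shape}. As $\ln(2e^x-1)$ is concave for $x\ge0$, we obtain
$$\pi(\ma{A})\le r!^2(q\beta)^{-2r}(2e^\beta-1)^q.$$
We have $q\beta<2k$ and $k\ge3$, so $r!\,(q\beta)^2\le6\,k!\le6e\sqrt k\,(k/e)^k$. Therefore $\pi(\ma{A})\le36e^2k\,(e\lambda\beta)^{-2k}(2e^\beta-1)^q$, which is the claimed bound.
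\end{proof}

\begin{proof}[\bf{Proof of Theorem \ref{main}}]
The upper bound follows by applying Lemma \ref{shorten}, with $r=t-1$, to the two configurations of Lemma \ref{twoconf}.

For the lower bound, note that $v-1\le t^2/4+t\le k^2/3$. Theorem \ref{coloring} in the next section allows us to take $p_0=e^{-9-kE(\lambda)}$ in Lemma \ref{random}. If $q\le k^4$, this gives
$$R_{IPP}(q,t)\ge\frac{3p_0}{4k^2\ln k}\ge e^{-9}k^{-3}e^{-kE(\lambda)}.$$
Now let $q>k^4$. Given a $t$-configuration, choose for each $x\in D_1$ a set $D_{j(x)}$ that does not contain $x$. If $\phi$ does not separate the configuration, then $\phi(x)\in\phi(D_{j(x)})$ for some $x\in D_1$. This has probability at most $t^2/q\le q^{-1/2}$. Lemma \ref{random} gives $R_{IPP}(q,t)\ge3/(2k^2)$, which suffices.
\end{proof}

\section{Random colorings of configurations}

Theorem \ref{barg} rests on the estimate $p(\ma{D})\ge q^{\underline{t}}(q-t)^{v-t}q^{-v}$ for minimal configurations. For $q=t+1$ this is $t^{-\Theta(t^2)}$. We prove the following.

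\begin{theorem}\label{coloring}
Let $q>t\ge2$. Every $t$-configuration $\ma{D}$ satisfies $p(\ma{D})\ge e^{-9-kE(\lambda)}$.
\end{theorem}

By Lemma \ref{twoconf}, this is best possible up to a factor $O(k^2)$, even if non-uniform colorings are allowed.

\subsection{Proof of Theorem \ref{coloring}}

We first reduce arbitrary configurations to rooted forests and obtain an analytic lower bound for each forest. We then compare every forest with unions of chains of equal length. Finally we show that the worst length is one of the two extreme ones, which correspond to perfect hashing and to two disjoint coalitions.

By a \emph{forest} we mean a finite partially ordered set in which the elements above any given element form a chain. Its maximal elements are the roots and its minimal elements are the leaves, so its maximal chains are the paths from a root to a leaf. It is a \emph{$t$-forest} if each maximal chain misses at most $t$ elements. A coloring of a forest $T$ is \emph{good} if every color class is a chain. Let $p(T)$ be the probability that a uniformly random $q$-coloring of $T$ is good.

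The first step uses uncrossing, a standard device in combinatorial optimization (see, e.g., \cite{EG}).

\begin{lemma}\label{uncross}
For every $t$-configuration $\ma{D}$ there is a $t$-forest $T$ with $|T|\le2t$ and $p(\ma{D})\ge p(T)$.
\end{lemma}

\begin{proof}
For $x\in V$ let $J_x=\{j\in[m]:x\notin D_j\}$. These sets are nonempty and they determine $\ma{D}$. A coloring $\phi$ separates $\ma{D}$ if and only if $\bigcap_{\phi(x)=c}J_x\ne\emptyset$ for every color $c$, where an intersection of no sets is $[m]$.

Suppose that $J_x$ and $J_y$ intersect and neither contains the other. Replace them by $J_x\cap J_y$ and $J_x\cup J_y$. Both new sets are nonempty and every $|D_j|$ is unchanged, so we again have a $t$-configuration. We claim that the probability of separation has not increased.

Fix the colors of all elements other than $x,y$, and let $K_c$ be the intersection of the sets $J_z$ over those of them that have color $c$. If some $K_c$ is empty, no extension separates either configuration. Otherwise let $A$, $B$ and $W$ be the sets of colors $c$ for which $K_c$ meets $J_x$, $J_y$ and $J_x\cap J_y$, respectively. Then $W\s A\cap B$. The number of separating choices of $(\phi(x),\phi(y))$ is $|A||B|-|A\cap B|+|W|$ before the replacement and $|W||A\cup B|$ after it. Since $|A||B|\ge|A\cap B||A\cup B|$, the first number minus the second is at least
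$$(|A\cap B|-|W|)(|A\cup B|-1)\ge0.$$
This proves the claim.

Each replacement increases $\sum_x|J_x|^2$. So after finitely many steps any two of the sets $J_x$ are nested or disjoint. Order $V$ by inclusion of these sets, breaking ties by a fixed linear order. The result is a forest $T$, and a subset of $V$ is a chain exactly when its sets $J_x$ have a common point. Thus the separating colorings are the good colorings of $T$. If $x$ is a leaf and $j\in J_x$, then $V\setminus D_j$ is a chain containing $x$. Hence the maximal chain through $x$ misses at most $|D_j|\le t$ elements, and $T$ is a $t$-forest.

If $T$ has exactly one root, deleting it leaves a $t$-forest with the same value of $p(T)$. We may therefore assume that $T$ is empty or has two roots. In the latter case it has two disjoint maximal chains, so $2(|T|-t)\le|T|$.
\end{proof}

A \emph{branch} is a path that starts at any element of $T$ and goes down through successive children to a leaf. Given a maximal chain $P_0$ of a $t$-forest, we can repeatedly remove a maximal chain of what is left. This gives a partition into branches
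\begin{equation}\label{partition}
T=P_0\cup P_1\cup\cdots\cup P_r,\qquad |P_1|+\cdots+|P_r|\le t.
\end{equation}
In particular $r+1\le q$, so $T$ has a good $q$-coloring.

Put $\psi(u)=u-1-\ln u$, which is nonnegative for $u>0$. The next proof combines the classical real-rootedness argument for Stirling numbers \cite{Harper} with the way of estimating coefficients in Gurvits's proof of the van der Waerden bound \cite{Gurvits}.

\begin{lemma}\label{capacity}
Let $T$ be a nonempty $t$-forest. There are numbers $u_0>0$ and $\alpha_x>0$, for $x\in T$, such that, with $u_x=u_0+\frac1q\sum_{y>x}\alpha_y$,
$$\ln p(T)\ge q\psi(u_0)+\sum_{x\in T}\big(\ln u_x+\psi(\alpha_x)\big).$$
\end{lemma}

\begin{proof}
For any forest $U$ let $G_U(z)=\sum_ig_iz^i$, where $g_i$ is the number of partitions of $U$ into $i$ nonempty chains. We have $G_\emptyset=1$, and $G_U$ is the product of the polynomials of the trees of $U$. If $U$ is a tree with root $x$, then $x$ either stays alone or joins any one of the other chains, so
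\begin{equation}\label{rec}
G_U(z)=z\big(G_{U-x}(z)+G'_{U-x}(z)\big).
\end{equation}
By Rolle's theorem, $G+G'=e^{-z}(e^zG)'$ has only real zeros whenever $G$ has. So all zeros of $G_U$ are real. They are nonpositive because $g_i\ge0$. In particular, $\ln G_U$ is concave on $(0,\infty)$.

Let $a_j$ be the number of good colorings of $T$ with $j$ available colors. Then $a_j=\sum_ig_ij^{\underline{i}}$, where the $g_i$ are the coefficients of $G_T$, and hence
$$\sum_{j\ge0}a_j\frac{z^j}{j!}=e^zG_T(z).$$
Apply Newton's inequalities to $(1+z/L)^LG_T(z)$ and let $L\to\infty$. This gives $a_j^2\ge a_{j-1}a_{j+1}$. The sequence $(a_j)$ is nondecreasing and $a_q>0$. So with $\rho=a_{q+1}/a_q$ we have $a_j\le a_q\rho^{j-q}$ for all $j$, and $e^zG_T(z)\le a_q\rho^{-q}e^{\rho z}$ for $z>0$. Taking $u_0=1/\rho$ and $z=qu_0$ yields
\begin{equation}\label{coef}
a_q\ge e^{q\psi(u_0)}G_T(qu_0).
\end{equation}

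Now let $U$ be a tree with root $x$, and let $z>0$. The function $f(\alpha)=e^\alpha G_{U-x}(z+\alpha)$ is log-concave for $\alpha\ge0$, so $f(\alpha)\le f(0)e^{\alpha f'(0)/f(0)}$. At $\alpha=f(0)/f'(0)>0$ this says $f(\alpha)\le e\alpha f'(0)$. By (\ref{rec}),
$$G_U(z)=zf'(0)\ge z\,e^{\psi(\alpha)}\,G_{U-x}(z+\alpha).$$
Call this number $\alpha_x$. Apply the inequality to each tree of $T$ at $z=qu_0$, then to each tree left after deleting the roots, and so on. The element $x$ is treated at $z=qu_x$, so we obtain $G_T(qu_0)\ge\prod_{x\in T}qu_xe^{\psi(\alpha_x)}$. The lemma follows from (\ref{coef}) and $p(T)=a_qq^{-|T|}$.
\end{proof}

For $\ell\in[t]$ and $b>0$, write $\mu=1+t/\ell$ and define
$$B_\ell(b)=q\ln\Big(1+\mu\big((1+b)^\ell-1\big)\Big)-(t+\ell)\ln(eqb).$$
One may think of $B_\ell$ as describing $\mu$ disjoint chains of length $\ell$, although $\mu$ need not be an integer.

\begin{lemma}\label{chains}
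Let $L\ge0$, and suppose that $B_\ell(b)\ge-L$ for all $\ell\in[t]$ and $b>0$. Then $\ln p(T)\ge-L-2$ for every $t$-forest $T$ with $|T|\le2t$.
\end{lemma}

\begin{proof}
We may assume that $T$ is nonempty. Take the numbers of Lemma \ref{capacity}, and put $u_x^+=u_x+\alpha_x/q$ and $y_x=\ln(u_x^+/u_x)>0$. Thus $u_{x'}=u_x^+$ for every child $x'$ of $x$. Define
$$\kappa(y)=qy-\ln\big(eq(e^y-1)\big)+\frac1q\qquad(y>0).$$
This function is convex. Its minimum is attained at $e^y=q/(q-1)$ and equals $(q-1)\ln\frac{q}{q-1}-1+\frac1q\ge0$. From $\alpha_x/u_x=q(e^{y_x}-1)$ and $q\psi(u_x^+)-q\psi(u_x)=\alpha_x-qy_x$ we get the identity
\begin{equation}\label{tele}
\ln u_x+\psi(\alpha_x)=q\psi(u_x^+)-q\psi(u_x)+\kappa(y_x)-\frac1q.
\end{equation}

For a branch $P$ with top element $x'$ and leaf $x''$, put
$$w(P)=u_{x'},\qquad S(P)=q\psi(u^+_{x''})+\sum_{x\in P}\kappa(y_x)\ge0.$$
The sum of (\ref{tele}) over $P$ telescopes to $S(P)-q\psi(w(P))-|P|/q$. Extending a branch upwards does not decrease $S$. So there is a maximal chain $P_0$ with $S(P_0)\ge S(P)$ for every branch $P$. Use this $P_0$ in (\ref{partition}), and write $\ell_j=|P_j|$ and $\mu_j=1+t/\ell_j$. Then $w(P_0)=u_0$ and $S(P_0)\ge\sum_{j=1}^r\frac{\ell_j}{t}S(P_j)$. Since $|T|/q\le2$, Lemma \ref{capacity} gives
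\begin{align}
\ln p(T)+2&\ge S(P_0)+\sum_{j=1}^r\big(S(P_j)-q\psi(w(P_j))\big)\notag\\
&\ge\sum_{j=1}^r\frac{\ell_j}{t}\Big(\mu_jS(P_j)-(\mu_j-1)q\psi(w(P_j))\Big).\label{avg}
\end{align}

Fix $j\ge1$ and drop the index, writing $w=w(P)$. Let $y$ be the average of $y_x$ over $P$, and let $b=e^y-1$. At the leaf of $P$ we have $u^+_{x''}=we^{\ell y}$. By the convexity of $\kappa$,
$$S(P)\ge q\psi(we^{\ell y})+\ell\kappa(y)\ge q\big(w(1+b)^\ell-1-\ln w\big)-\ell\ln(eqb).$$
Put $Z=1+\mu((1+b)^\ell-1)$. Using $\mu\ell=t+\ell$ and $wZ-1\ge\ln(wZ)$, we get
$$\mu S(P)-(\mu-1)q\psi(w)\ge q(wZ-1-\ln w)-(t+\ell)\ln(eqb)\ge B_\ell(b)\ge-L.$$
The weights $\ell_j/t$ in (\ref{avg}) sum to at most $1$, so $\ln p(T)+2\ge-L$.
\end{proof}

It remains to bound $B_\ell$. We first treat its continuous counterpart. For $\eta,\beta>0$ let
$$\Phi(\eta,\beta)=(1+\eta)\ln\frac{e\lambda\beta}{\eta}-\lambda\ln\frac{(1+\eta)e^\beta-1}{\eta}.$$

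\begin{lemma}\label{ends}
If $\lambda\ge1$, $0<\eta\le1$ and $\beta>0$, then $\Phi(\eta,\beta)\le E(\lambda)$.
\end{lemma}

\begin{proof}
The derivative $\partial\Phi/\partial\beta$ has the sign of $\eta-(\lambda\beta-1+e^{-\beta})$. Hence $c(\eta)=\max_\beta\Phi(\eta,\beta)$ is attained at the unique solution of
\begin{equation}\label{stat}
\eta=\lambda\beta-1+e^{-\beta}.
\end{equation}
This solution is a smooth increasing function of $\eta$, and it tends to $0$ with $\eta$. Put $g=(1-e^{-\beta})/\beta$ and $x=g/\lambda\in(0,1)$. Then (\ref{stat}) reads $\eta=\lambda\beta(1-x)$, and it also gives $(1+\eta)e^\beta-1=\lambda\beta e^\beta$. So
$$c(\eta)=e^{-\beta}+(1+\eta-\lambda)\ln\frac{\lambda\beta}{\eta}.$$
As $\eta\to0$, we have $\lambda\beta/\eta\to1/(1-1/\lambda)$ if $\lambda>1$, and $\eta\ln(\beta/\eta)\to0$ if $\lambda=1$. In both cases $c(0+)=E_1(\lambda)$. By definition, $c(1)=E_2(\lambda)$.

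Since $\partial\Phi/\partial\beta=0$ at the maximum, we find from (\ref{stat}) that
$$c'(\eta)=\frac{\partial\Phi}{\partial\eta}=\ln\frac{\lambda\beta}{\eta}+\frac{\lambda-1}{\eta}-\frac1\beta=\ln\frac{1}{1-x}-\frac{1-g}{\eta}.$$
Multiply by $\eta=\lambda\beta(1-x)$ and use $(1-x)\ln\frac1{1-x}=x-\sum_{i\ge2}\frac{x^i}{i(i-1)}$. As $\lambda\beta x=1-e^{-\beta}$, this gives
\begin{equation}\label{sign}
\frac{\eta\,c'(\eta)}{\beta g^2}=\frac{g-e^{-\beta}}{\beta g^2}-\frac1\lambda\sum_{i\ge0}\frac{x^i}{(i+1)(i+2)}.
\end{equation}
The first term on the right is the derivative in $\beta$ of $1/g=\frac\beta2+\frac\beta2\coth\frac\beta2$. It is increasing, because $(y\coth y)''=2(y\coth y-1)/\sinh^2y>0$ for $y>0$. The series decreases with $\beta$, because $g$ does. So (\ref{sign}) increases with $\eta$, and $c'$ can change sign only from negative to positive. Therefore $c(\eta)\le\max\{c(0+),c(1)\}=E(\lambda)$ on $(0,1]$.
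\end{proof}

\begin{lemma}\label{discrete}
For all $\ell\in[t]$ and $b>0$ we have $B_\ell(b)\ge-kE(\lambda)-7$.
\end{lemma}

\begin{proof}
We have $B_1(b)=q\ln(1+kb)-k\ln(eqb)$. Its infimum is $-kE_1(\lambda)$, attained at $b=1/(q-k)$ if $q>k$ and approached as $b\to\infty$ if $q=k$.

Let $\ell\ge2$, so that $2\le\mu<q$. Then $B_\ell(b)\to\infty$ both as $b\to0$ and as $b\to\infty$, and we may assume that $b$ is a minimizer. Put $\beta=(\ell-1)b\ge b$. The equation $B'_\ell(b)=0$ gives
\begin{equation}\label{crit}
qb=1+\mu b+(\mu-1)\big(1-(1+b)^{1-\ell}\big)\le1+\mu b+(\mu-1)(1-e^{-\beta}).
\end{equation}
Since $q-\mu\ge t-t/\ell=(\mu-1)(\ell-1)$, it follows that $(\mu-1)(\beta-1+e^{-\beta})\le1$. In particular $\beta<2$, and hence
$$\beta-1+e^{-\beta}=\beta^2\int_0^1(1-x)e^{-\beta x}dx\ge\beta^2\,\frac{1+e^{-2}}{4}.$$
Thus $(\mu-1)\beta^2\le4$. From (\ref{crit}) and $\mu\le2(\mu-1)$ we also get $qb\le1+3(\mu-1)\beta$. Consequently $qb\beta\le14$.

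Put $\eta=(\ell-1)/k\in(0,1)$, so that $t+\ell=k(1+\eta)$ and $qb=\lambda\beta/\eta$. As $\ln(1+x)\ge x-b^2/2$ for $0\le x\le b$,
$$\mu\big((1+b)^\ell-1\big)=(t+\ell)\int_0^b(1+x)^{\ell-1}dx\ge e^{-b\beta/2}\,\frac{1+\eta}{\eta}\,(e^\beta-1).$$
So the argument of the first logarithm in $B_\ell(b)$ is at least $e^{-b\beta/2}((1+\eta)e^\beta-1)/\eta$. This gives $B_\ell(b)\ge-k\Phi(\eta,\beta)-qb\beta/2$, and Lemma \ref{ends} completes the proof.
\end{proof}

\begin{proof}[\bf{Proof of Theorem \ref{coloring}}]
Take the forest $T$ given by Lemma \ref{uncross}. By Lemma \ref{discrete} we may apply Lemma \ref{chains} with $L=kE(\lambda)+7$. Hence $p(\ma{D})\ge p(T)\ge e^{-9-kE(\lambda)}$.
\end{proof}

\section{Related codes and tracing schemes}

For two traitors, the relation between the three classes of codes is exact.

\begin{theorem}[\cite{HLLT}]
A code is $2$-IPP if and only if it is both a $3$-perfect hash code and a $2$-secure frameproof code.
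\end{theorem}

For general $t$, the same two conditions determine the rate up to a polynomial factor.

\begin{theorem}\label{compare}
There is an absolute constant $c$ such that, for all $q>t\ge2$,
$$R_{IPP}(q,t)\le\min\{R_{PH}(q,t+1),R_{SFP}(q,t)\}\le c\,t^5R_{IPP}(q,t).$$
\end{theorem}

In broadcast encryption, an $(N,n,q)$ code is turned into a scheme by creating one key for each pair of a coordinate and a symbol. The number of keys, and the number of encrypted shares sent with each message, is then $qN$. The open one-level scheme of \cite{CFN} has $q=O(t^2)$ and $qN=O(t^4\ln n)$. Lemma \ref{shorten} shows that little can be saved by another choice of code, alphabet or tracing algorithm.

\begin{theorem}\label{keys}
Fix $q>t\ge2$. As $n\to\infty$, every $t$-IPP $(N,n,q)$ code satisfies $qN\ge(1-o(1))\frac{t^4\ln n}{288\ln t}$.
\end{theorem}

\subsection{Proofs of Theorems \ref{compare} and \ref{keys}}

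\begin{proof}[\bf{Proof of Theorem \ref{compare}}]
The first inequality was explained in Section 1. Theorem \ref{oldupper}(1) and Lemma \ref{twoconf}(1) give $R_{PH}(q,t+1)\le2k^2e^{-kE_1(\lambda)}$.

Let $\ma{C}$ be a $t$-secure frameproof code, and let $\ma{A}=(A_1,A_2)$ consist of two disjoint $(t-1)$-sets. Choose $X$ and $S$ as in the proof of Lemma \ref{shorten}; this choice does not use the IPP property. If two different words $y,y'\in\ma{C}\setminus X$ agreed on $S$, then $A_1\cup\{y\}$ and $A_2\cup\{y'\}$ would have a common descendant. So $|\ma{C}|-|X|\le q^{|S|}$, and $R_{SFP}(q,t)\le\pi(\ma{A})\le36e^2k\,e^{-kE_2(\lambda)}$.

The smaller of the two rates is therefore $O(k^2e^{-kE(\lambda)})$. Now apply the lower bound of Theorem \ref{main}.
\end{proof}

\begin{proof}[\bf{Proof of Theorem \ref{keys}}]
Use Lemmas \ref{shorten} and \ref{twoconf}(1) with $r=\lfloor t/2\rfloor$. We have $v(t-r)-1\ge t^2/16$ and $q^{\underline{r+1}}/q^{r+1}\le e^{-r(r+1)/(2q)}\le e^{-t^2/(9q)}$. Hence
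$$\frac{qN}{\ln n}\ge(1-o(1))\,\frac{t^2}{16}\cdot\frac{q\,e^{t^2/(9q)}}{\ln q}.$$
If $q\le t^2$, the last fraction is at least $t^2/(18\ln t)$, since $e^x\ge x$. If $q>t^2$, it is at least $q/\ln q\ge t^2/(2\ln t)$.
\end{proof}

\section{Concluding remarks}

We have determined the rate of $t$-IPP codes over every alphabet up to a factor $O(t^5)$. Two problems are left open.

The first is to find the correct power of $t$ in Theorem \ref{main}, which we have not tried to optimize. A polynomial gap is already present for perfect hashing, where the bounds of \cite{FK} for $q=t+1$ differ by a factor of order $t^2$. It may be easier to compare the two rates directly: is $R_{IPP}(t+1,t)$ at least a constant times $R_{PH}(t+1,t+1)$?

The second is to remove the factor $\ln t$ between Theorem \ref{keys} and the scheme of \cite{CFN}. A code with relative distance greater than $1-1/t^2$ is $t$-IPP \cite{CFN,SSW}. So a lower bound $qN=\Omega(t^4\ln n)$ would imply that, at this distance and for $q=2t^2$, the Gilbert--Varshamov rate is optimal up to a constant factor.

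\end{document}
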